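\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\title[A uniform gap beyond $2$ for self-shrinkers]
{A uniform gap beyond $2$ for self-shrinkers with constant norm of the second fundamental form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider complete immersed self-shrinkers in $\mathbb R^{n+1}$ whose second fundamental form has constant squared norm $S$. We find $\delta>0$, independent of $n$, such that the scalar curvature bound $R\geq-2-\delta$ forces such a self-shrinker to be a hyperplane, a sphere or a cylinder, provided that it has polynomial volume growth or bounded image. With no assumption on growth, we obtain the same conclusion for every $S<3$ when the squares of the principal curvatures are at most a universal multiple of $3-S$.
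\end{abstract}
\maketitle

\section{Introduction}

A hypersurface $X:M^n\to\mathbb R^{n+1}$ with unit normal $N$ and mean curvature $H$ is a \emph{self-shrinker} if
\[
H+\la X,N\ra=0 .
\]
These hypersurfaces are the models for singularities of the mean curvature flow \cite{h,cm}. All hypersurfaces below are connected and immersed. The squared norm $S$ of the second fundamental form vanishes on a hyperplane through the origin, and it equals $1$ on $S^k(\sqrt k)\times\mathbb R^{n-k}$, $1\leq k\leq n$. We call a self-shrinker \emph{standard} if its image is one of these, up to a rotation. Chern's problems on minimal hypersurfaces of the sphere have the following counterpart.

\medskip
\noindent{\bf Conjecture.} Every complete self-shrinker with constant $S$ is standard.
\medskip

Cheng and Ogata \cite{co} proved this for $n=2$. The case $n=3$ is treated in recent preprints of Fu and Yang \cite{fy} and of Guan and Zhao \cite{gz}. In general dimension, Cheng and Wei \cite{cw} proved it for $S<\frac{10}7$ under polynomial volume growth. Cheng, Li and Wei \cite{clw1} proved it without a growth assumption when the scalar curvature satisfies $R\geq-\frac75$, and later \cite{clw2} when $R\geq-\frac85$. If the sum of the cubes of the principal curvatures is constant as well, they reach $S\leq3+1/\sqrt n$, and every $S$ under subexponential volume growth \cite{clw3}.

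The second gap problem of Cheng, Wei and Yano \cite{cwy} (see also \cite{lz}) asks whether $S>1$ implies $S\geq2$. For minimal hypersurfaces of the unit sphere the corresponding value is $2n$, and Cartan's isoparametric hypersurfaces attain it. We show that for self-shrinkers the gap extends past $2$, by an amount which does not depend on the dimension.

\begin{theorem}\label{main}
There is a constant $\delta>0$, independent of $n$, with the following property. Let $X:M^n\to\mathbb R^{n+1}$ be a complete self-shrinker with constant $S$ which has polynomial volume growth or bounded image. If $R\geq-2-\delta$, in particular if $S\leq 2+\delta$, then up to a rotation $X(M)$ is one of
\begin{enumerate}
\item $S^n(\sqrt n)$,
\item $\mathbb R^n$,
\item $S^k(\sqrt k)\times\mathbb R^{n-k}$, $1\leq k\leq n-1$.
\end{enumerate}
\end{theorem}

When the principal curvatures $\lambda_i$ are small, we can treat the whole range $S<3$, and completeness is the only global hypothesis.

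\begin{theorem}\label{small}
There is a constant $c_0>0$, independent of $n$, such that a complete self-shrinker with constant $S<3$ is standard if $\max_i\lambda_i^2\leq c_0(3-S)$ everywhere.
\end{theorem}

\begin{remark}
The proofs in \cite{cw,clw1,clw2} follow Peng and Terng \cite{pt} in using the formula for $\sum h_{ijkl}^2$. Its constant term $S(S-1)(S-2)$ changes sign at $S=2$. To cross this value we use three further consequences of the constancy of $S$, all evaluated at a point farthest from the origin.
\end{remark}

\begin{remark}
We do not prove the full conjecture. The constant $\delta$ is effective but small, and we have not computed it. Theorem \ref{main} does not cover self-shrinkers which are both unbounded and non-proper, so it does not contain the theorem of \cite{clw2}.
\end{remark}

\section{Preliminaries}

Let $g$ be the induced metric and $h$ the second fundamental form, with $dN=-h$. At the point under consideration we use an orthonormal frame $\{e_i\}$ with $h_{ij}=\lambda_i\delta_{ij}$. We write $h^r$ for matrix powers and put $f_r=\tr h^r$. We have
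\begin{equation}\label{basic}
\mathrm{Ric}=Hh-h^2,\quad R=H^2-S,\quad \nabla H=hX^\top,\quad \tfrac12\nabla^2|X|^2=g-Hh .
\end{equation}
We use two operators on tensor fields,
\[
\LL=\Delta-\nabla_{X^\top},\qquad \Box=\sum_{l,m}h_{lm}\nabla_l\nabla_m .
\]
The second is a variant of the operator of Cheng and Yau \cite{cy}. The following two results will be needed.

\medskip
\noindent{\bf Generalized maximum principle} \cite{cp}. On a complete self-shrinker with Ricci curvature bounded below, every $C^2$ function $f$ bounded above admits points $p_j$ with $f(p_j)\to\sup f$ and $\limsup\LL f(p_j)\leq0$.

\medskip
\noindent{\bf Volume growth} \cite{dx,cz}. For a complete self-shrinker, properness, polynomial volume growth and finiteness of $\int_Me^{-|X|^2/2}$ are equivalent.
\medskip

We identify a symmetric tensor $\alpha$ with the polynomial $\alpha(z,\dots,z)$. The symmetric tensor belonging to the product of two polynomials is written $\alpha\odot\beta$. Norms are the usual tensor norms. Square brackets denote contraction; for instance $V[h]_{kl}=\sum V_{ijkl}h_{ij}$ and $V[h,h^2]=\la V[h],h^2\ra$. We put $\alpha_l=\alpha[e_l]$. For symmetric matrices,
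\begin{equation}\label{sym}
6\la\alpha\odot\beta,\alpha'\odot\beta'\ra=\la\alpha,\alpha'\ra\la\beta,\beta'\ra+\la\alpha,\beta'\ra\la\beta,\alpha'\ra+4\tr(\alpha\alpha'\beta\beta').
\end{equation}

Near $x\in M$ the hypersurface is a graph $z\mapsto X(x)+z+\varphi(x,z)N(x)$ over $T_xM$. Its Taylor expansion
\[
\varphi=\tfrac1{2!}h+\tfrac1{3!}T+\tfrac1{4!}V+\tfrac1{5!}W+\tfrac1{6!}Z+\cdots
\]
defines symmetric tensor fields $T,V,W,Z$ on $M$. Subscripts on $\varphi$, and the symbol $\partial$, denote derivatives in $z$, whereas $\nabla$, $\LL$ and $\Box$ act on the coefficients. With $g^{ij}=\delta_{ij}-\varphi_i\varphi_j/(1+|\partial\varphi|^2)$, the self-shrinker equation for the graph reads
\begin{equation}\label{graph}
\sum g^{ij}\varphi_{ij}=H+\la X^\top+z,\partial\varphi\ra-\varphi ,
\end{equation}
where $H$ and $X^\top$ are taken at $x$.

\begin{lemma}\label{master}
Put $K_l=(1-\lambda_l\varphi)^2\varphi_{ll}-\lambda_l(1-\lambda_l\varphi)(1+2\varphi_l^2)+\lambda_l^2z_l\varphi_l$. On a self-shrinker with constant $S$,
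\begin{align}
\nabla_l\varphi&=\varphi_l-\sum_mh_{lm}(z_m+\varphi\varphi_m),\label{m1}\\
\LL\varphi&=\sum_lK_l-\sum g^{ij}\varphi_{ij}+H+\la z,\partial\varphi\ra-\varphi,\label{m2}\\
\Box\varphi&=\sum_l\lambda_lK_l.\label{m3}
\end{align}
\end{lemma}

\begin{proof}
Differentiate $X+z+\varphi N$ along $e_l$, with $z$ parallel. The result is $e_l-\varphi he_l+(\la he_l,z\ra+\nabla_l\varphi)N$. It is tangent to the graph, hence orthogonal to $N-\partial\varphi$. This is (\ref{m1}), and its quadratic part shows that $T=\nabla h$. Differentiating (\ref{m1}) once more gives
\[
\nabla_l\nabla_l\varphi=K_l-\sum_mT_{llm}(z_m+\varphi\varphi_m).
\]
Since $\sum_lT_{llm}=(hX^\top)_m$, we get $\LL\varphi=\sum K_l-\la X^\top,\partial\varphi\ra$, and (\ref{graph}) yields (\ref{m2}). Since $\sum_l\lambda_lT_{llm}=\frac12\nabla_mS=0$, we get (\ref{m3}).
\end{proof}

From now on $S$ is constant. We set $\sigma=S-1$, $\ep=S(S-1)(S-2)$ and
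\begin{gather*}
\tau_{pqr}=\sum\lambda_i^p\lambda_j^q\lambda_k^rT_{ijk}^2,\qquad A=\tau_{200},\qquad B=\tau_{110},\qquad C=\tau_{100},\\
Q_{lm}=\la T_l,T_m\ra,\qquad v=T[h^2],\qquad Y=V[h],\qquad \hat T_{ijk}=(\lambda_i+\lambda_j+\lambda_k)T_{ijk},\\
P=\sum_lT_l\odot T_l,\qquad P'=\sum_l\lambda_lT_l\odot T_l,\qquad P''=\sum_lT_l(hz,z)\,T_l(z,z),\\
J'=\la V,P'\ra,\qquad J''=\la V,P''\ra,\\
\Sigma=\sum\lambda_i^2\hat T_{ijk}^2=\tau_{400}+4\tau_{310}+2\tau_{220}+2\tau_{211}.
\end{gather*}
Thus $|\hat T|^2=3A+6B$, and $Q=\sum_l T_l^2$ is positive semidefinite. Contracting a tensor with $T$ in one or two indices multiplies its norm by at most $|Q|^{1/2}$. Moreover
\begin{equation}\label{PQ}
\Bigl|\sum_lc_lT_l\otimes T_l\Bigr|^2=\sum_{l,m}c_lc_mQ_{lm}^2\leq\max_lc_l^2\,|Q|^2 .
\end{equation}

For the graph, constancy of $S$ means
\begin{equation}\label{Sgraph}
\sum g^{ik}g^{jl}\varphi_{ij}\varphi_{kl}=S(1+|\partial\varphi|^2).
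\end{equation}
The parts of degree one, two and three of this equation are
\begin{equation}\label{contr}
\begin{gathered}
T[h]=0,\qquad Y=Sh^2+2h^4-Q,\\
W[h]=S\hat T-3\la V[z,z],T[z]\ra+6T(h^3z,z,z)+12T(h^2z,hz,z).
\end{gathered}
\end{equation}
Let $\rho$ multiply the component with indices $i_1,\dots,i_r$ by $\sum_p\lambda_{i_p}^2-2\sum_{p<q}\lambda_{i_p}\lambda_{i_q}$. Comparing homogeneous parts in Lemma \ref{master}, we obtain
\begin{gather}
\nabla_lT=V_l-3\lambda_l^2\,h\odot e_l,\qquad \nabla_lV=W_l-6\lambda_l\,h\odot T_l-4\lambda_l^2\,T\odot e_l,\label{grad}\\
\LL h=-\sigma h,\qquad \LL T=(2-S-\rho)T,\label{LT}\\
\begin{aligned}
\LL V={}&(3-S-\rho)V-12h\odot Y-6P'+24P''\\
&+6f_3\,h\odot h+24h\odot h^4-24h^2\odot h^3,
\end{aligned}\label{LV}\\
\begin{aligned}
\Box h&=Sh^2-f_3h-Q,\\
\Box T&=W[h]-f_3T-6h\odot v-9T(h^3z,z,z).
\end{aligned}\label{box}
\end{gather}
From $\LL S=0$ we get $|T|^2=S\sigma$. Differentiating this gives $V[T]=0$.

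The first formula below is a form of the identity used in \cite{cw,clw1}.

\begin{proposition}
At every point of a self-shrinker with constant $S$,
\begin{gather}
|\nabla T|^2=\ep+3A-6B,\qquad |V|^2+|\hat T|^2=\ep+3Sf_4+6f_6,\label{E2}\\
\sum_l\lambda_l|\nabla_lT|^2-3\la V,P\ra+3SC-S\sigma f_3-3\tau_{300}+12\tau_{210}=0,\label{C1}
\end{gather}
and
\begin{equation}\label{E3}
\begin{aligned}
0\geq{}&|W|^2+(3-S)|V|^2+96J''+12J'-12|Y|^2+6f_3\la Y,h\ra\\
&+2S\sigma f_4+18\sigma f_6-9f_4^2+(9-24S)A+(18-42S)B\\
&-75\tau_{400}-168\tau_{310}-96\tau_{220}-36\tau_{211}-36|v|^2 .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The first identity in (\ref{E2}) is $\frac12\LL|T|^2=0$. The second follows because, by (\ref{grad}) and (\ref{contr}),
\begin{equation}\label{Vl}
|\nabla_lT|^2=|V_l|^2+6\lambda_l^2Q_{ll}-3S\lambda_l^4-6\lambda_l^6 .
\end{equation}
Formula (\ref{C1}) is $\frac12\Box|T|^2=0$, with $\Box T$ taken from (\ref{box}) and (\ref{contr}).

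For (\ref{E3}) we apply $\frac12\LL$ to the second identity in (\ref{E2}). Put $A_2=\sum\lambda_i^2V_{ijkl}^2$ and $B_2=\sum\lambda_i\lambda_jV_{ijkl}^2$. We have
\begin{gather*}
6|h\odot T_l|^2=SQ_{ll}+4\sum_{i,j}\lambda_i^2T_{ijl}^2,\\
4|T\odot e_l|^2=S\sigma+3Q_{ll},\qquad 2\la h\odot T_l,T\odot e_l\ra=\lambda_lQ_{ll}.
\end{gather*}
Hence (\ref{grad}) gives
\[
|\nabla V|^2=|W|^2-4W[h,\hat T]-8W[T,h^2]+6SA+4S\sigma f_4+36\tau_{400}+24\tau_{220}.
\]
By (\ref{contr}) and by $\sum_l\lambda_l^2\nabla_l(V[T])_l=0$, respectively,
\begin{equation}\label{WhT}
\begin{aligned}
W[h,\hat T]&=3S(A+2B)-6J''-3J'+6\Sigma,\\
W[T,h^2]&=S\sigma f_4-A_2+3\la Y,h^4\ra+6\tau_{400}.
\end{aligned}
\end{equation}
Together with (\ref{LV}) this yields
\begin{align*}
\tfrac12\LL|V|^2={}&|W|^2+(3-S)|V|^2+\bigl(4A_2+12B_2-24V[h^2,h^3]\bigr)\\
&+48J''+6J'-12|Y|^2+6f_3\la Y,h\ra-6SA-24SB-4S\sigma f_4\\
&-36\tau_{400}-96\tau_{310}-24\tau_{220}-48\tau_{211}.
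\end{align*}
With $\hat V_{ijkl}=(\lambda_i+\lambda_j+\lambda_k+\lambda_l)V_{ijkl}$, the term in large parentheses equals $|\hat V-3h^2\odot h^2|^2-9|h^2\odot h^2|^2\geq-9f_4^2$.

Next write $s=\lambda_i+\lambda_j+\lambda_k$. Then $\nabla_l\hat T_{ijk}=s\nabla_lT_{ijk}+3P_{ijkl}$. Since $(x+y)^2\geq4xy$,
\[
|\nabla\hat T|^2\geq12\sum s\,P_{ijkl}\nabla_lT_{ijk}=36J''-24\tau_{310}-48\tau_{220}-24|v|^2 .
\]
By (\ref{LT}) and (\ref{grad}),
\begin{align*}
\la\hat T,\LL\hat T\ra&=(3-2S)|\hat T|^2-\la\rho\hat T,\hat T\ra+6\sum\hat T_{ijk}T_{iml}\nabla_lT_{mjk}\\
&=(9-6S)(A+2B)-(3\tau_{400}-6\tau_{220}-24\tau_{211})\\
&\quad+6J'+12J''-12(|v|^2+\tau_{310}+\tau_{220}+\tau_{211}).
\end{align*}
Finally,
\[
\tfrac12\LL(3Sf_4+6f_6)=6S(2A+B-\sigma f_4)+18(2\tau_{400}+2\tau_{310}+\tau_{220}-\sigma f_6).
\]
Combining these formulas proves (\ref{E3}).
\end{proof}

\section{Proof of Theorem \ref{main}}

Theorem \ref{main} rests on a local statement.

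\begin{theorem}\label{local}
There is $\delta>0$, independent of $n$, such that $|X|$ has no local maximum on any self-shrinker with constant $S\in(1,2+\delta]$.
\end{theorem}

\begin{remark}
Here is the plan. At a local maximum of $|X|$ the hypersurface is convex and the traces of $T,V,W$ are known. First, (\ref{E2}) and (\ref{C1}) show that the principal curvatures there are small and that $S$ is close to $2$. Next, (\ref{E3}) gives $S>2$ and $f_4+|Q|^2=O(S-2)$. Last, we apply $\Box$ to (\ref{C1}). The resulting identity is incompatible with (\ref{E2}) and (\ref{E3}) to first order in $S-2$.
\end{remark}

Assume that $1<S\leq2.0001$ and that $|X|$ has a local maximum at $p$. Until the end of the proof of Theorem \ref{local}, everything is evaluated at $p$. We have $X^\top=0$ and $Hh\geq g$. Choose $N$ with $H>0$ and put
\[
a=\frac1H,\qquad b=h-ag,\qquad m_r=\tr b^r,\qquad \nu=am_1=1-na^2 .
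\]
The eigenvalues $\mu_i=\lambda_i-a$ of $b$ are nonnegative. Let $\mu_1$ be the largest. We have
\begin{equation}\label{fm}
\begin{gathered}
m_2=\sigma-\nu,\qquad f_3=m_3+a(3\sigma+1-\nu),\\
f_4=m_4+4am_3+a^2(6\sigma+1-3\nu),
\end{gathered}
\end{equation}
and $m_1^2\leq nm_2$ gives $0\leq\nu\leq\sigma/S<0.51$. In particular $b\neq0$. A bar on $A,B,C,\tau_{pqr}$ means that $\lambda_i$ is replaced by $\mu_i$. The barred quantities are nonnegative, and
\begin{equation}\label{bar}
A-\bar A=B-\bar B=2a\bar C+a^2S\sigma,\qquad C=\bar C+aS\sigma .
\end{equation}
As $X^\top=0$, the parts of degree one, two and three of (\ref{graph}) are
\begin{equation}\label{trace}
\begin{gathered}
T[g]=0,\qquad V[g]=h+2h^3,\\
W[g]_{ijk}=2\bigl(1+\lambda_i^2+\lambda_j^2+\lambda_k^2+\lambda_i\lambda_j+\lambda_j\lambda_k+\lambda_k\lambda_i\bigr)T_{ijk}.
\end{gathered}
\end{equation}

The tensor $u=V-3h\odot h^2$ is the symmetrization of $\nabla^2h$ used in \cite{cw,clw1}. We modify it by setting
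\[
U=u+3aD,\qquad D=g\odot h^2-h\odot h=g\odot b^2-b\odot b .
\]

\begin{lemma}
Put $\beta=S+1+\nu$, $\theta=1-\sigma+\frac32\nu$ and $Q_0=\frac12(\beta b^2-m_3b)+a\theta b$. Then
\begin{gather}
\ep+3\bar A-6\bar B=|U|^2+\tfrac32(\beta m_4-m_3^2)+(12+9\nu)am_3+\kappa a^2,\label{star}\\
U[b]=Q_0-Q-\tfrac12a^2m_2\,g,\label{Ub}\\
3S\bar C-3\bar\tau_{300}\leq S\sigma m_3+3\la U,P\ra.\label{star2}
\end{gather}
Here $\kappa=\frac32\bigl(7\sigma-2\sigma^2+(7\sigma-5)\nu-4\nu^2\bigr)$. Moreover $S>1.86$, $\mu_1^2\leq0.67$ and $\kappa\geq5.5$.
\end{lemma}

\begin{proof}
From (\ref{sym}), (\ref{contr}), (\ref{E2}) and (\ref{trace}) we get
\begin{gather*}
u[h]=\tfrac12(Sh^2-f_3h)-Q,\qquad u[g]=(1-\tfrac S2)h-\tfrac H2h^2,\\
|u|^2+\tfrac32(Sf_4-f_3^2)=\ep+3A-6B,\qquad \la u,D\ra=(1-\tfrac S2)f_3-\tfrac H2f_4+C,\\
6|D|^2=nm_4-4m_1m_3+3m_2^2,\qquad 6D[b]=m_1b^2-2m_2b+m_3g .
\end{gather*}
Expanding $|U|^2$ and using (\ref{bar}), we find
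\begin{align*}
\ep+3\bar A-6\bar B={}&|U|^2+(3+\tfrac32S)f_4-\tfrac32f_3^2-3(2-S)af_3-3a^2S\sigma\\
&-\tfrac32\bigl((1-\nu)m_4-4\nu am_3+3a^2m_2^2\bigr).
\end{align*}
Substituting (\ref{fm}) gives (\ref{star}). In the same way, $U[b]=u[h]-au[g]+3aD[b]$ gives (\ref{Ub}).

Since $T[h]=T[g]=0$, formula (\ref{sym}) shows that
\begin{equation}\label{VU}
\la V-U,T_l\odot T_l\ra=\sum_{i,j}\bigl(2\lambda_i^2\lambda_j-a(\lambda_i-\lambda_j)^2\bigr)T_{ijl}^2 .
\end{equation}
Also $\sum\lambda_l|\nabla_lT|^2\geq a(\ep+3A-6B)$. Hence (\ref{C1}) implies
\begin{align*}
3\la U,P\ra&\geq a(\ep+9A-12B)+3SC-S\sigma f_3-3\tau_{300}+6\tau_{210}\\
&=3S\bar C-S\sigma m_3-3\bar\tau_{300}+6\bar\tau_{210}+6a\bar A+3a^2\bar C+aS\sigma(S+\nu),
\end{align*}
which proves (\ref{star2}).

The number $\kappa$ is concave in $\nu$ and positive for $\nu=0$ and for $\nu=\sigma$, so $\kappa>0$. We have $m_3^2\leq m_2m_4$ and $\beta-m_2=2(1+\nu)$. For $x\geq y\geq z\geq0$,
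\begin{equation}\label{cap}
x^2+y^2+z^2-2(xy+yz+zx)\leq x^2,
\end{equation}
so $3\bar A-6\bar B\leq S\sigma\mu_1^2\leq S\sigma\sqrt{m_4}$. Thus (\ref{star}) gives
\[
3m_4\leq S\sigma(\sqrt{m_4}+S-2).
\]
It follows that $\sqrt{m_4}\leq0.67$. The discriminant must be nonnegative, so $S\sigma\geq12(2-S)$ and $S>1.86$. Finally $4\nu^2\leq4\sigma^2/S^2\leq\sigma$, whence $\kappa\geq9\sigma-3\sigma^2\geq5.5$.
\end{proof}

The next lemma absorbs the terms containing $U$ and $|Q|^2$.

\begin{lemma}\label{absorb}
Let $w=(\sigma+2\mu_1^2)/3$ and $P^\sharp=\sum c_lT_l\odot T_l$, where $0\leq c_l\leq\gamma$. Suppose that $\zeta\geq0$, $0<\eta\leq\frac23$ and $(\gamma^2+\zeta)(\eta^{-1}+w)\leq1$. Then
\[
\ep+3\bar A-6\bar B\geq2\la U,P^\sharp\ra+\zeta|Q|^2+(3-\eta)m_4+10am_3+\tfrac92a^2 .
\]
\end{lemma}

\begin{proof}
Put $E=U-P^\sharp$. By (\ref{sym}), $|b\odot\alpha|^2\leq w|\alpha|^2$ for every symmetric matrix $\alpha$. Hence $|E[b]|^2\leq w|E|^2$. By (\ref{Ub}),
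\[
Q_0-E[b]=Q+\tfrac12a^2m_2g+\tfrac23\sum c_lT_lbT_l ,
\]
and the three terms on the right are positive semidefinite. Therefore $|Q|\leq|Q_0|+\sqrt w|E|$, and the Schwarz inequality gives $(\gamma^2+\zeta)|Q|^2\leq\eta|Q_0|^2+|E|^2$. With (\ref{PQ}) we obtain
\[
|U|^2-2\la U,P^\sharp\ra=|E|^2-|P^\sharp|^2\geq\zeta|Q|^2-\eta|Q_0|^2 .
\]
Let $d=m_2m_4-m_3^2\geq0$. Then
\begin{gather*}
\tfrac32(\beta m_4-m_3^2)=3(1+\nu)m_4+\tfrac32d,\\
|Q_0|^2=(1+\nu)^2m_4+\tfrac14(2\beta-m_2)d+2\theta(1+\nu)am_3+\theta^2m_2a^2 .
\end{gather*}
Insert these in (\ref{star}). The assertion follows from $\beta\leq4$, $|\theta|\leq1$, $m_2\leq1.01$, $\kappa\geq5.5$ and $3(1+\nu)-\eta(1+\nu)^2\geq3-\eta$.
\end{proof}

\begin{lemma}\label{rough}
We have $\lambda_1^2\leq\frac1{15}$, $a\lambda_1\leq\frac1{200}$ and $S\geq1.997$.
\end{lemma}

\begin{proof}
Let $c>0$ and $0<\eta\leq\frac23$ satisfy $c\mu_1\leq\frac12$ and $\frac94c^2(\eta^{-1}+w)\leq1$. Lemma \ref{absorb} with $P^\sharp=\frac32cP$ and $\zeta=0$, combined with (\ref{star2}), gives
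\[
(3-\eta)m_4+\tfrac92a^2\leq\ep+cS\sigma m_3+\bigl(3\bar A-6\bar B-3cS\bar C+3c\bar\tau_{300}\bigr).
\]
By (\ref{cap}) and $\mu_i^2\leq S$, the last term is at most $S\sigma\mu_1(\mu_1-cS+c\mu_1^2)_+$, where $x_+=\max\{x,0\}$. Since $1.5\leq S\sigma\leq2.001$, we conclude that
\begin{equation}\label{I}
(3-\eta)m_4+\tfrac92a^2+\tfrac34(2-S)_+\leq2.001\bigl(cm_3+\mu_1(\mu_1-2c+c\mu_1^2)_++10^{-4}\bigr).
\end{equation}

First take $c=0.4$ and $\eta=0.51$, which is allowed because $w\leq0.79$. With $y=m_4^{1/4}\geq\mu_1$ and $m_3\leq\sqrt\sigma\,y^2$, we get
\[
1.24y^4\leq0.4y^2+y(y-0.8+0.4y^2)_++10^{-4}.
\]
If the positive part were nonzero, then $y>0.6$ and $1.24y^3-0.4y^2-1.4y+0.8\leq0.0002$. But the minimum of this cubic on $y>0$, attained near $0.73$, exceeds $0.04$. So the positive part vanishes, and $q:=\mu_1^2\leq y^2<\frac13$.

Now take $c=\mu_1/(2-q)$ and $\eta=q$. This is allowed because $1+qw<1.2<\frac49(2-q)^2$. The positive part on the right of (\ref{I}) is then zero. Write $m_4=q^2+r^2$ with $r\geq0$, so that $m_3\leq\mu_1^3+\sqrt\sigma\,r$. Completing the square in $r$, we obtain
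\[
\Bigl(3-q-\frac{2.002}{2-q}\Bigr)q^2+\tfrac92a^2+\tfrac34(2-S)_+\leq\frac{1.003\,q}{(2-q)^2(3-q)}+0.0003 .
\]
For $q\leq\frac13$ this gives $1.46q^2\leq0.136q+0.0003$, so $q\leq0.1$. For $q\leq0.1$ it gives
\[
1.84q^2+\tfrac92a^2+\tfrac34(2-S)_+\leq0.096q+0.0003 .
\]
Hence $q\leq0.056$ and $\frac92a^2+\frac34(2-S)_+\leq0.0016$. Thus $\mu_1\leq0.237$, $a\leq0.019$ and $S\geq1.997$, and the lemma follows.
\end{proof}

To estimate $|W|$ from below we test $W$ against $b\odot\hat T$. By (\ref{trace}), $W[g,\hat T]\leq6C+18\lambda_1(A+2B)$. Also $\hat T[b]=2v$. Using (\ref{WhT}) we obtain
\begin{equation}\label{test}
\begin{aligned}
W[b,\hat T]&\geq(3S-18a\lambda_1)(A+2B)-6aC-6J''-3J'+6\Sigma,\\
10|b\odot\hat T|^2&=m_2|\hat T|^2+6\sum\mu_i^2\hat T_{ijk}^2+3|\hat T[b]|^2\\
&\leq3\sigma(A+2B)+6\Sigma+12|v|^2 .
\end{aligned}
\end{equation}

\begin{proposition}\label{two}
We have $|Q|^2+\frac12f_4\leq27\ep$. In particular $S>2$.
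\end{proposition}

\begin{proof}
From $|W-8b\odot\hat T|^2\geq0$, (\ref{test}) and Lemma \ref{rough},
\[
|W|^2\geq(28.8S+17.76)(A+2B)-96aC-96J''-48J'+57.6\Sigma-76.8|v|^2 .
\]
We insert this in (\ref{E3}), together with
\begin{gather*}
|Y|^2=S^2f_4+4Sf_6+4f_8-2SA-4\tau_{400}+|Q|^2,\\
\la Y,h\ra=Sf_3+2f_5-C,\qquad J'\leq\la U,P'\ra+2\tau_{211}.
\end{gather*}
The last inequality comes from (\ref{VU}). The terms $J''$ cancel. The nonnegative quantities $\tau_{400},\tau_{310},\tau_{220},\tau_{211}$ receive the coefficients $30.6$, $62.4$, $19.2$, $7.2$, and we discard them. We also discard $(3-S)|V|^2$ and $12f_3f_5-9f_4^2\geq0$. What remains is
\begin{align*}
0\geq{}&(28.8S+26.76)A+(15.6S+53.52)B-96aC-112.8|v|^2\\
&-(10S^2+2S)f_4-(30S+18)f_6-48f_8+6Sf_3^2-6f_3C\\
&-12|Q|^2-36\la U,P'\ra .
\end{align*}
We have $6f_3C\leq3f_3^2+3C^2$ and $3C^2=\frac13\la T,\hat T\ra^2\leq S\sigma(A+2B)$. By Lemma \ref{rough} it follows that
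\[
36\la U,P'\ra+12|Q|^2+50f_4\geq81A+80B-96aC-113|v|^2+8.9f_3^2 .
\]
Since $v_l=\sum_i\mu_i^2T_{iil}$, we have $|v|^2\leq m_2\bar B$. By (\ref{fm}), $f_3\geq3.48a$. So by (\ref{bar}) the right-hand side is at least
\[
81\bar A-34\bar B+236a^2\geq27(3\bar A-6\bar B)+236a^2 .
\]
Apply Lemma \ref{absorb} with $P^\sharp=\frac23P'$, $\zeta=\frac{13}{27}$ and $\eta=\frac23$. This is allowed because $\gamma^2+\zeta\leq0.52$ and $w\leq0.38$. We arrive at
\[
27\ep+50f_4\geq|Q|^2+63m_4+270am_3+357a^2 .
\]
Since $f_4\leq m_4+4am_3+7.01a^2$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Put $t=\ep^{1/4}\in(0,1)$. All constants implied by $O(\cdot)$ are absolute. By Proposition \ref{two} and the Schwarz inequality,
\begin{gather*}
S-2,\ f_4,\ A,\ B=O(t^4),\qquad |Q|,\ |Y|,\ |\hat T|,\ f_3,\ C=O(t^2),\\
\lambda_1=O(t),\qquad |v|=O(t^3).
\end{gather*}
By (\ref{E2}), $|V|$ and $|\nabla T|$ are $O(t^2)$. Hence $J'$ and $J''$ are $O(t^5)$ by (\ref{PQ}). Each $\tau_{pqr}$ with $p+q+r\geq2$ is $O(t^{p+q+r+2})$. Now (\ref{E3}) gives $|W|=O(t^2)$, (\ref{grad}) gives $|\nabla V|=O(t^2)$, and (\ref{C1}) gives
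\begin{equation}\label{f3C}
f_3=3C+O(t^4).
\end{equation}

\smallskip\noindent
\emph{Step 1. We show that}
\begin{equation}\label{boxes}
\Box h=O(t^2),\qquad \Box T=2\hat T-f_3T+O(t^3),\qquad \Box V=6P+O(t^3).
\end{equation}
Contraction with $T$ in one or two indices gains a factor $|Q|^{1/2}=O(t)$. So the first two formulas follow from (\ref{box}) and (\ref{contr}).

The quartic part of (\ref{m3}) shows that $\Box V-Z[h]$ is a linear combination, with absolute coefficients, of
\begin{gather*}
f_3V,\quad T\odot v,\quad h\odot V[h^2],\quad f_4\,h\odot h,\\
\sum\lambda_l^2T_l\odot T_l,\quad V(h^3z,z,z,z),\quad h\odot h^5 .
\end{gather*}
Each of these is $O(t^3)$. The quartic part of (\ref{Sgraph}) is
\begin{align*}
\tfrac1{12}Z[h]={}&\tfrac S4P+\tfrac S3V(hz,z,z,z)-\tfrac13\la W[z,z,z],T[z]\ra-\tfrac14|V[z,z]|^2\\
&-2h^2\odot h^4-h^3\odot h^3+2\Psi,
\end{align*}
where $\Psi$ is the quartic part of $\sum_i(\sum_j\varphi_{ij}\varphi_j)^2$. Each term of $\Psi$ contains at least two factors $\lambda_i$, and either $V$ or two copies of $T$ contracted in one index. So $\Psi=O(t^4)$ and $Z[h]=6P+O(t^3)$. This proves (\ref{boxes}).

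\smallskip\noindent
\emph{Step 2. We show that}
\begin{equation}\label{E4}
3|P|^2+|Q|^2+2f_4-7A-6B=O(t^5).
\end{equation}
By (\ref{Vl}), formula (\ref{C1}) is the following identity between smooth functions near $p$:
\begin{equation}\label{C1b}
\sum h_{lm}\la V_l,V_m\ra-3\la V,P\ra+3SC-S\sigma f_3+3\tau_{300}+12\tau_{210}-3Sf_5-6f_7=0 .
\end{equation}
We apply $\Box$ to it. For a tensor field $F$, put $\|F\|=|F|+|\nabla F|+t^{-1}|\Box F|$ at $p$. If $F*G$ is any contraction of $F$ with $G$, then
\[
\Box(F*G)=\Box F*G+F*\Box G+2\sum\lambda_l\nabla_lF*\nabla_lG .
\]
Hence $\|F*G\|=O(\|F\|\,\|G\|)$. Clearly $\|h\|=O(1)$. Let $\Pi=\sum T_l\otimes T_l$. We claim that
\[
\|h^2\|,\ \|Q\|,\ \|\Pi\|,\ \|P\|=O(t^2).
\]
For $h^2$ this follows from $|\nabla h^2|^2\leq4A$, $|h\,\Box h|=O(t^3)$ and $0\leq\sum\lambda_lT_l^2\leq\lambda_1Q$. For the other three it follows from $|\nabla T|+|\Box T|=O(t^2)$ and the factor gained by contraction with $T$.

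Each of $\tau_{300},\tau_{210},f_5,f_7$ is a contraction of two factors taken from $h^2,Q,\Pi$ with copies of $h$. So $\Box$ of each is $O(t^5)$. In $\Box\sum h_{lm}\la V_l,V_m\ra$, every term contains two factors from $V,\nabla V,\Box V$, and a factor $\lambda_l$ or $\Box h$. So this is $O(t^5)$ as well. For the remaining terms, (\ref{box}) and (\ref{boxes}) give
\begin{align*}
\Box\la V,P\ra&=6|P|^2+O(t^5),\\
\Box f_3&=3\la h^2,\Box h\ra+6B=6f_4-3f_3^2-3A+6B+O(t^5),\\
\Box C&=\la\Box h,Q\ra+\tfrac23\la\hat T,\Box T\ra+O\bigl(\lambda_1|\Pi||\nabla T|+\lambda_1^2|\nabla T|^2\bigr)\\
&=6A+8B-|Q|^2-3f_3C+O(t^5).
\end{align*}
Thus (\ref{C1b}) shows that the left side of (\ref{E4}) equals $f_3(f_3-3C)+O(t^5)$. By (\ref{f3C}) this is $O(t^5)$.

\smallskip\noindent
\emph{Step 3.} From $|W-20b\odot\hat T|^2\geq0$ and (\ref{test}),
\[
|W|^2\geq120(A+2B)-240aC+O(t^5).
\]
Up to $O(t^5)$ we also have
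\[
|V|^2=\ep+6f_4-3A-6B,\qquad |Y|^2=4f_4-4A+|Q|^2,\qquad 6f_3\la Y,h\ra=90C^2 .
\]
So (\ref{E3}) becomes
\[
\ep-38f_4+126A+168B-240aC+90C^2-12|Q|^2\leq O(t^5).
\]
Since $C\geq2a$ and $aC\leq B$, we have $168B-240aC+90C^2\geq108B$. Adding $18$ times (\ref{E4}), we obtain
\[
\ep\leq2f_4-6|Q|^2+O(t^5).
\]
Now $|Q|^2\geq(S\sigma)^2/n\geq4a^2$. Also $|2Q-0.6h^2|^2\geq0$ gives $4|Q|^2\geq2.4A-0.36f_4$. Therefore
\begin{equation}\label{last}
\ep\leq\tfrac45\bigl(3f_4-3A-10a^2\bigr)+O(t^5).
\end{equation}
On the other hand, (\ref{star}), (\ref{fm}) and (\ref{bar}) give
\[
\ep\geq3m_4+12am_3+5.5a^2-3\bar A\geq3f_4-3A-10a^2 .
\]
With (\ref{last}) this yields $\ep\leq\frac45\ep+O(\ep^{5/4})$. Since $\ep>0$, there is an absolute constant $\ep_0>0$ with $\ep\geq\ep_0$. As $\ep<3(S-2)$, the theorem holds with $\delta=\min\{10^{-4},\ep_0/3\}$.
\end{proof}

It remains to produce a farthest point. In the proper case we use Huisken's monotonicity formula \cite{h} and the standard dimension reduction argument (cf.\ White \cite{w}).

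\begin{lemma}\label{reduce}
Let $X:M^n\to\mathbb R^{n+1}$ be a complete self-shrinker with constant $S>0$ which has polynomial volume growth or bounded image. Then there is a self-shrinker of dimension at most $n$, with the same constant $S$, on which $|X|$ attains its maximum.
\end{lemma}

\begin{proof}
By (\ref{E2}), the tensors $h$, $\nabla h$ and $\nabla^2h$ are bounded. Consider any sequence of pointed translates of $X$ whose base points stay bounded in $\mathbb R^{n+1}$. By the Arzel\`a--Ascoli theorem for immersions (see \cite{s}), a subsequence converges in $C^2_{\rm loc}$ to a complete pointed hypersurface with the same $S$. If the limit satisfies the self-shrinker equation, it is smooth by elliptic regularity. When $X(M)$ is bounded, we do not translate, and we take base points $p_j$ with $|X(p_j)|\to\sup|X|$. The limit is the required self-shrinker.

Suppose that $X$ has polynomial volume growth, so that it is proper. If $M$ is compact there is nothing to prove. Otherwise let $\gamma(r)$, $r\geq0$, be an integral curve of $X^\top$ with $|X(\gamma(0))|>\sqrt{nS}$. We have $\frac d{dr}\bigl(e^{-r}X(\gamma(r))\bigr)=e^{-r}HN$ and $|H|\leq\sqrt{nS}$. Hence $e^{-r}X(\gamma(r))$ tends to some $y\neq0$, and $|X(\gamma(r))-e^ry|\leq\sqrt{nS}$. Put $X_r=X-e^ry$ and $F(r)=\int_Me^{-|X_r|^2/2}$. The divergence theorem for the field $e^{-|X_r|^2/2}y^\top$ gives
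\[
F'(r)=-\int_M\la e^ry,N\ra^2e^{-|X_r|^2/2}=-\int_M\bigl(H+\la X_r,N\ra\bigr)^2e^{-|X_r|^2/2}.
\]
Since $F\geq0$, there are $r_j\to\infty$ with $F'(r_j)\to0$. A limit of $(X_{r_j},\gamma(r_j))$ is then a complete self-shrinker with $\la y,N\ra\equiv0$. Its weighted volume is at most $F(0)$, so it is proper. As $y$ is everywhere tangent, it splits as $\mathbb R\times M'$. Here $M'$ is a proper self-shrinker in $\mathbb R^n$ with the same $S$, and $n\geq2$ because $S>0$. The lemma follows by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta$ from Theorem \ref{local}. As in \cite{clw1}, the bound on $R$ gives a bound on $S$. Indeed, if $S>2+\delta$, then $H^2=R+S\geq S-2-\delta>0$, and we may assume $\inf H>0$. Then $\LL(-H)=\sigma H\geq\sigma\inf H>0$, which contradicts the generalized maximum principle. Hence $S\leq2+\delta$. Lemma \ref{reduce} and Theorem \ref{local} now give $S\leq1$. Since $|\nabla h|^2=S(S-1)$, the second fundamental form is parallel. By Lawson's classification \cite{l}, $X(M)$ is a hyperplane, a round sphere or a round cylinder. The self-shrinker equation determines its position and radius.
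\end{proof}

\section{Proof of Theorem \ref{small}}

We may assume $1<S<3$, since $S\leq1$ was treated above. Let $\Lambda=\sup_M\max_i|\lambda_i|$. We must show that $3-S=O(\Lambda^2)$ with an absolute constant, and for this we may assume $\Lambda<1$. By (\ref{basic}),
\[
\mathrm{Ric}+\tfrac12\nabla^2|X|^2=g-h^2\geq(1-\Lambda^2)g .
\]
A complete weighted manifold whose Bakry--\'Emery Ricci tensor has a positive lower bound has finite weighted volume \cite{ww}. So $X$ has polynomial volume growth, and Theorem \ref{main} gives $S>2+\delta$. Thus $\ep\geq2\delta$.

By (\ref{E2}), $|T|$, $|\nabla T|$ and $|V|$ are $O(1)$. Since $A=\la h^2,Q\ra$, formulas (\ref{LT}) and (\ref{PQ}) give
\begin{align*}
\tfrac12\LL A={}&|Q|^2-\sigma A+2\sum(\lambda_i+\lambda_j)T_{ijl}T_{jkm}\nabla_lT_{ikm}\\
&+\sum\lambda_i^2(\nabla_lT_{ijk})^2+\sum\lambda_i^2T_{ijk}\LL T_{ijk}\\
\geq{}&|Q|^2-4\Lambda|Q||\nabla T|-O(\Lambda^2)\geq\tfrac12|Q|^2-O(\Lambda^2).
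\end{align*}
The generalized maximum principle, applied to $A$, therefore provides a point with $|Q|=O(\Lambda)$. At this point $|Y|$, $f_3$ and $|v|$ are $O(\Lambda)$. So every term on the right of (\ref{E3}) except the first two is $O(\Lambda^2)$, and $(3-S)|V|^2\leq O(\Lambda^2)$. By (\ref{E2}), $|V|^2\geq\ep-O(\Lambda^2)$. Hence $2\delta(3-S)\leq O(\Lambda^2)$, as required. \qed

\end{document}
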